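\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tth}{\widetilde{\theta}}
\newcommand{\hth}{\widehat{\theta}}
\newcommand{\cth}{\check{\theta}}

\title{The Cost of Adaptation in Multi-Source Transfer Learning\\ via Two Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An estimator that borrows from several source domains without knowing their biases may fall short of an oracle that knows them. Chakraborty and Maity (2026) determined by how much. For a fixed number $m\ge2$ of sources of size $n$, a target sample of size $n_0$, and a parameter in $\reals^d$, the best worst-case risk ratio has order $n/(dn_0)\vee1$. Their upper bound splits the target sample and selects among $2^m$ pooled estimators.

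We give a short, self-contained proof in which nothing is split or selected. Project the target estimate onto the affine hull of the source estimates, and project the result onto a ball around the target estimate. The first projection is analyzed by Pythagoras' theorem, and the second is a contraction. The proof covers the full sub-Gaussian class and has explicit constants.

As by-products, we recover the known upper bound for growing $m$ with a polynomial-time estimator, and we determine the cost for fixed $m$ under unequal source sample sizes.
\end{abstract}

\section{Introduction}

In multi-source transfer learning, a small sample from a \emph{target domain} is supplemented by samples from $m$ \emph{source domains}. A source whose parameter is near the target parameter reduces variance, and a distant one introduces bias. The learner is seldom told which is which.

\citet{CM26} measure the price of this ignorance by the \emph{intrinsic cost of adaptation}. It is the least factor within which a single estimator can match the oracle mean squared error (MSE) for all bias configurations at once. Their main theorem states that, for a fixed number $m\ge2$ of sources of common size $n$, this factor has order
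\[
\frac{n}{dn_0}\vee1,
\]
where $n_0$ is the target sample size and $d$ is the dimension. The oracle rate is therefore attainable precisely when $n=O(dn_0)$.

The longer half of their proof is the upper bound. It imitates the oracle, which pools a well-chosen subset of the sources, and so it has to control a data-driven choice among all subsets.

\begin{center}
\fbox{\parbox{0.9\textwidth}{\textbf{Goal:} Prove the fixed-$m$ characterization from first principles, without deciding which sources are useful.}}
\end{center}

Our starting point is that every average of source estimates lies in one affine subspace, which has dimension at most $m-1$ and is independent of the target estimate. Projecting onto this subspace competes with all the averages simultaneously, and it admits only $m-1$ coordinates of target noise. These contribute order $1/n_0$ to the MSE, against an oracle MSE that can be as small as order $d/n$. The ratio is the term $n/(dn_0)$. Table~\ref{tab:compare} compares the resulting proof with the original, which is the only other proof we know.

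\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{0.22\textwidth}p{0.35\textwidth}p{0.32\textwidth}}
\toprule
 & \citet{CM26} & This paper\\
\midrule
Target input & two halves of the raw sample & the local estimator alone\\
Estimator & best of $2^m$ candidates & two projections\\
Upper bound & model-selection inequality (uniform deviation bound, quadratic inequality, tail integration) & Pythagoras, contraction, and one moment lemma\\
Lower bound $1$ & oracle minimax theorem, through Assouad's lemma & one posterior variance\\
Lower bound $\frac{n}{dn_0}$ & two hypotheses & the same construction\\
\bottomrule
\end{tabular}
\caption{Ingredients of the two proofs.}
\label{tab:compare}
\end{table}

Section~\ref{subsec:related} traces the ideas we use, and Section~\ref{sec:formulation} fixes the model. Section~\ref{sec:adaptation} states the theorem, describes the estimator, and gives two by-products. Section~\ref{sec:discussion} concludes. The complete proof of the theorem is Appendix~\ref{app:main}, which relies on no cited result.

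\subsection{Related Work}\label{subsec:related}

\paragraph{Limits of adaptation.}
The model, Theorem~\ref{thm:main}, and the two-point construction in its lower bound are due to \citet{CM26}. Earlier, \citet{HK22} proved impossibility results for multi-source classification, and \citet{BFM24} studied the aggregation of many high-dimensional means. \citet{CMW24} found a similar contrast between one source and several in a model with adaptive sampling. For a scalar parameter, \citet{AKS23} study the worst-case ratio to the oracle risk, building on \citet{Bickel83}. Our lower bound for unequal sample sizes weights its two hypotheses unequally, an idea that goes back to constrained risk inequalities \citep{BL96}.

\paragraph{Linear aggregation and limited translation.}
Neither of our two projections is new. Least squares over the span of preliminary estimators is linear aggregation \citep{Nem00,Tsy03}, and \citet{SD23} fit a target regression within a subspace built from source models. Capping the distance moved from an unbiased estimate is the limited translation principle of \citet{EM71}. For a single source it becomes soft thresholding, as used by \citet{CZY21} and \citet{AKS23}; \citet{GS91} give a James--Stein counterpart. Closest to our second step is the target-certified projection of \citet{LK26}, which preserves a transfer guarantee in multi-output regression while adding a target-only bound. The Gaussian averaging in Lemma~\ref{lem:moments} is standard; see \citet{HKZ12}. Our contribution is to show that these devices together attain the intrinsic cost and make source selection unnecessary.

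\section{Problem Formulation}\label{sec:formulation}

We work in the setting of \citet[Section 2]{CM26}. Throughout, $\|\cdot\|$ is the Euclidean norm, $x_+=x\vee0$, and $\pi_K$ is the nearest-point map onto a closed convex set $K\subset\reals^d$. Recall that $\pi_K$ is $1$-Lipschitz.

\subsection{The domain-specific estimators}

Domain $k\in\{0,\dots,m\}$ has a sample size $n_k\ge1$, a parameter $\theta_k^\star\in\reals^d$, and a local estimator $\tth_k=\theta_k^\star+\eps_k$. The target is $k=0$. Fix $\tau,C_\tau>0$ and put $\sigma_k^2=\tau^2/n_k$. The errors $\eps_0,\dots,\eps_m$ are independent and satisfy
\begin{equation}\label{eq:subg}
P(a^\top\eps_k>t)\le C_\tau\, e^{-t^2/(2\sigma_k^2)}\qquad\text{for all unit vectors $a$ and all $t>0$.}
\end{equation}
They need not be centered. We keep the standing assumption $d\sigma_0^2\le1$ of \citet{CM26}. As in that paper, $C_\tau$ is a fixed constant of the model, and dependence on it is suppressed in the notation. It enters our bounds only through
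\[
\kappa:=8(1+2C_\tau),\qquad p:=1\wedge2C_\tau .
\]

\subsection{The oracle rate}

For $\bh\in[0,1]^m$, let $\cP(\bh)$ consist of the laws above, with their parameters, such that $\|\theta_k^\star-\theta_0^\star\|\le h_k$ for $k=1,\dots,m$. Set $h_0=0$, $h_S=\max_{k\in S}h_k$, $N_S=\sum_{k\in S}n_k$, and $N=n_0+\dots+n_m$. The oracle rate is
\begin{equation}\label{eq:rate}
\fR(\bh):=\min_{\{0\}\subseteq S\subseteq\{0,\dots,m\}}\Big\{\frac{d\tau^2}{N_S}+h_S^2\Big\}.
\end{equation}
We use only this formula, and not its interpretation as a minimax rate. If $S$ attains the minimum and $k\in S$ has the largest sample size, then $n_k\ge N_S/(m+1)$ and $h_k\le h_S$. Hence
\begin{equation}\label{eq:single}
\min_{0\le k\le m}\big(h_k^2+d\sigma_k^2\big)\le(m+1)\,\fR(\bh).
\end{equation}

\subsection{The intrinsic cost of adaptation}

\begin{definition}[\citealp{CM26}]\label{def:cost}
Let $\hth_0$ range over estimators computed from $\tth_0,\dots,\tth_m$, the sample sizes, and $\tau$. The cost of $\hth_0$ and the intrinsic cost over $[0,1]^m$ are
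\[
\fC(\hth_0):=\sup_{\bh\in[0,1]^m}\ \sup_{P\in\cP(\bh)}\frac{\Ex_P\|\hth_0-\theta_0^\star\|^2}{\fR(\bh)},
\qquad
\fC^\star:=\inf_{\hth_0}\fC(\hth_0).
\]
\end{definition}

\section{Adaptation to unknown bias levels}\label{sec:adaptation}

\subsection{A fixed number of source domains}

The following is the theorem of \citet[Section 3.1]{CM26}, with explicit constants.

\begin{theorem}[Intrinsic cost for fixed $m$]\label{thm:main}
Let $m\ge2$ and $n_1=\dots=n_m=n$. Then
\[
\frac{p^{m+1}}{7}\Big(\frac{n}{dn_0}\vee1\Big)\ \le\ \fC^\star\ \le\ 2\kappa(m+1)(m+2)\Big(\frac{n}{dn_0}\vee1\Big).
\]
\end{theorem}

\paragraph{The estimator.}
Let $A$ be the affine hull of $\tth_1,\dots,\tth_m$, and let $B$ be the closed ball with center $\tth_0$ and radius $2\sigma_0\sqrt d$. Define
\begin{equation}\label{eq:estimator}
\cth:=\pi_A(\tth_0),\qquad \hth_0:=\pi_B(\cth).
\end{equation}
In words, walk from $\tth_0$ straight toward $A$, and stop on arrival or after distance $2\sigma_0\sqrt d$, whichever comes first.

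\paragraph{Proof sketch:}
By Pythagoras' theorem, $\cth$ is as accurate as the best source, up to an added MSE of order $m\sigma_0^2$. The ball contains $\theta_0^\star$ or nearly does, so the second projection preserves this guarantee. It also caps the MSE at the target-only level $d\sigma_0^2$. By \eqref{eq:single}, competing with the best single domain is enough. For the lower bound, the term $1$ arises when all parameters coincide. The term $n/(dn_0)$ arises when the target equals one of two sources at distance $\sigma_0$ from each other. Appendix~\ref{app:main} gives the details.

\begin{remark}[One projection suffices if the sample may be split]
\citet{CM26} use two independent target estimates, each satisfying \eqref{eq:subg} with sample size $n_0/2$. Given these, add one of them to the points spanning $A$ and project the other onto $A$. Now $A$ contains all $2^m$ of their candidates. The identity \eqref{eq:pyth} alone then bounds the MSE by that of the best candidate plus $2\kappa m\sigma_0^2$, using only second moments. The ball serves to keep us within Definition~\ref{def:cost}, where only one target estimate is available.
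\end{remark}

The rest of this section is not needed for Theorem~\ref{thm:main}.

\subsection{A growing number of source domains}

When $m$ grows, \citet[Section 3.2.2]{CM26} bound the cost by a multiple of $1\vee\{(1\wedge m/d)\,mn/n_0\}$. Their bias--variance calculation for pooled estimators treats the errors as centered. Under that assumption, \eqref{eq:estimator} attains the same bound, with one least squares fit in place of a search over $2^m$ subsets.

\begin{corollary}[Growing $m$]\label{cor:growing}
Let $m\ge1$ and let the sample sizes be arbitrary. For every $P\in\cP(\bh)$ under which $\eps_1,\dots,\eps_m$ are centered, the estimator \eqref{eq:estimator} satisfies
\[
\frac{\Ex\|\hth_0-\theta_0^\star\|^2}{\fR(\bh)}\le6\kappa+3\kappa\Big(1\wedge\frac md\Big)\frac{N}{n_0}.
\]
\end{corollary}

The proof is in Appendix~\ref{app:growing}.

\subsection{Unequal source sample sizes}

\citet[Section 6]{CM26} ask how the cost depends on unequal source sample sizes. For fixed $m$, one more projection shows that only the two largest matter.

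\begin{theorem}[Unequal sample sizes]\label{thm:unequal}
Let $m\ge1$ and $n_1\ge\dots\ge n_m$, and put $n_2=0$ if $m=1$. Then, up to factors depending only on $m$ and $C_\tau$,
\[
\fC^\star\asymp\frac{(n_0+n_2)\,\ell}{dn_0}\vee1,
\qquad\text{where}\quad
\ell:=\Big(1+\log\frac{n_0+n_1}{n_0+n_2}\Big)\wedge\frac{n_0}{\tau^2}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:unequal}. The cap $n_0/\tau^2$ reflects the restriction $h_k\le1$. For $m=1$ the cost has order $1\vee\ell/d$, which sharpens the logarithmic upper bound of \citet[Section 4.1]{CM26} to a matching pair of bounds.

\section{Discussion}\label{sec:discussion}

The proof gives a geometric reason for the difference between one source and two. The affine hull of one source is a point, and projecting onto it admits no target noise. Two sources span a line, and the position of the target along that line must be learned from the target sample. The upper bound pays for this coordinate, and the lower bound shows that every estimator must.

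We have not revisited the lower bound of \citet{CM26} for growing $m$, or their results on structured configurations. Corollary~\ref{cor:growing} leaves the gap between their bounds for growing $m$ open.

\appendix

\section{Supplementary material for Section~\ref{sec:adaptation}}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\subsubsection{Proof of the lower bound}\label{app:lower}

Fix any estimator $\hth_0$ and take $\eps_k\sim\mathcal N(0,\sigma_k^2I_d)$. These errors satisfy \eqref{eq:subg} with constant $1/2$, so they are allowed when $p=1$. If $p<1$, multiply each error by an independent Bernoulli$(p)$ variable. The new errors satisfy \eqref{eq:subg}, and every MSE is at least $p^{m+1}$ times its Gaussian value. It therefore suffices to treat Gaussian errors with $p=1$.

\paragraph{Step 1: The term $1$.}
Let $\bh=0$, so that $\fR(\bh)=d\tau^2/N$, and give the common parameter the prior $\mathcal N(0,s^2I_d)$. The posterior covariance is $(N/\tau^2+s^{-2})^{-1}I_d$, and its trace is a lower bound on the worst-case MSE. Letting $s\to\infty$ gives $\fC(\hth_0)\ge1$.

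\paragraph{Step 2: The term $n/(dn_0)$.}
Let $\theta_1^\star=0$ and $\theta_2^\star=\dots=\theta_m^\star=\sigma_0e_1$, where $e_1$ is a unit vector. For $j=1,2$, let $f_j$ be the joint density and $R_j$ the MSE when $\theta_0^\star=\theta_j^\star$. Since $\sigma_0\le1$, this law belongs to a class with $h_j=0$, whose oracle rate is at most $d\tau^2/n$. Every $z$ satisfies $\|z-\theta_1^\star\|^2+\|z-\theta_2^\star\|^2\ge\sigma_0^2/2$. The two laws differ only by a shift of one standard deviation in one coordinate of $\tth_0$. With $\Phi$ the standard normal distribution function, we get
\[
\frac{2d\tau^2}{n}\,\fC(\hth_0)\ \ge\ R_1+R_2\ \ge\ \frac{\sigma_0^2}{2}\int f_1\wedge f_2\ =\ \sigma_0^2\,\Phi(-1/2)\ \ge\ \frac{2\tau^2}{7n_0}.
\]
Thus $\fC(\hth_0)\ge n/(7dn_0)$. \qed

\subsubsection{Proof of the upper bound}

Fix $P\in\cP(\bh)$, let $\hth_0$ be the estimator \eqref{eq:estimator}, and let $D$ be the distance from $\theta_0^\star$ to $A$.

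\paragraph{Step 1: The affine hull.}
Let $Q$ be the orthogonal projector onto the linear subspace parallel to $A$. Then $\cth-\theta_0^\star=\{\pi_A(\theta_0^\star)-\theta_0^\star\}+Q\eps_0$. The two terms are orthogonal, so
\begin{equation}\label{eq:pyth}
\|\cth-\theta_0^\star\|^2=D^2+\|Q\eps_0\|^2 .
\end{equation}
The projector $Q$ has rank at most $m-1$ and is independent of $\eps_0$. Given the sources, Lemma~\ref{lem:moments} below applies to $Q\eps_0$ in the range of $Q$. Hence $\Ex\|Q\eps_0\|^2\le\kappa(m-1)\sigma_0^2$.

\paragraph{Step 2: The ball.}
For a closed ball $K$ with center $c$ and radius $r$, and for any point $y$,
\begin{equation}\label{eq:ball}
\|\pi_K(y)-\theta_0^\star\|\le\min\Big\{\|y-\theta_0^\star\|+\big(\|c-\theta_0^\star\|-r\big)_+,\ \ \|c-\theta_0^\star\|+r\Big\}.
\end{equation}
The first bound is the triangle inequality through $\pi_K(\theta_0^\star)$, using that $\pi_K$ is $1$-Lipschitz. The second is the triangle inequality through $c$. Take $K=B$ and $y=\cth$, so that $c-\theta_0^\star=\eps_0$ and $r=2\sigma_0\sqrt d$. Lemma~\ref{lem:moments} gives $\Ex(\|\eps_0\|-r)_+^2\le\kappa\sigma_0^2$ and $\Ex\|\eps_0\|^2\le\kappa d\sigma_0^2$. Using Step 1, $(x+y)^2\le2x^2+2y^2$, and $\kappa\ge8$, we obtain
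\begin{equation}\label{eq:key}
\Ex\|\hth_0-\theta_0^\star\|^2\le\min\big\{2\,\Ex D^2+2\kappa m\sigma_0^2,\ \ 3\kappa d\sigma_0^2\big\}.
\end{equation}

\paragraph{Step 3: Comparison with the oracle.}
For $k\ge1$ we have $\tth_k\in A$, so $D\le h_k+\|\eps_k\|$ and $\Ex D^2\le2\kappa(h_k^2+d\sigma_k^2)$. Also $\sigma_0^2=\frac{n}{dn_0}\cdot d\sigma_k^2$. The first bound in \eqref{eq:key} therefore gives
\[
\Ex\|\hth_0-\theta_0^\star\|^2\le2\kappa\Big(2+\frac{mn}{dn_0}\Big)\big(h_k^2+d\sigma_k^2\big).
\]
The second bound in \eqref{eq:key} gives the same inequality for $k=0$. Minimizing over $k$ and applying \eqref{eq:single} finishes the proof. \qed

\subsubsection{Supporting lemma}

\begin{lemma}[Moments]\label{lem:moments}
Let $\eps$ be a random vector in a Euclidean space of dimension $q$, with $P(a^\top\eps>t)\le C_\tau e^{-t^2/(2\sigma^2)}$ for all unit vectors $a$ and all $t>0$. Then, for every $r\ge0$,
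\[
\Ex\|\eps\|^2\le\kappa q\sigma^2,
\qquad
\Ex\big(\|\eps\|-r\big)_+^2\le\kappa\sigma^2\exp\Big(\frac q2-\frac{r^2}{8\sigma^2}\Big).
\]
\end{lemma}

\begin{proof}
Rescale so that $\sigma=1$. For a unit vector $a$, the variable $Z=a^\top\eps$ satisfies $P(Z^2>u)\le2C_\tau e^{-u/2}$. Integration gives $\Ex Z^2\le4C_\tau\le\kappa$ and $\Ex e^{Z^2/4}\le1+2C_\tau=\kappa/8$. Summing the former over an orthonormal basis proves the first claim. Since $tZ\le t^2+Z^2/4$, the latter gives $\Ex e^{v^\top\eps}\le(\kappa/8)e^{\|v\|^2}$ for every $v$. For a standard Gaussian vector $g$ independent of $\eps$, it follows that
\[
\Ex e^{\|\eps\|^2/8}=\Ex e^{g^\top\eps/2}\le\frac\kappa8\,\Ex e^{\|g\|^2/4}=\frac\kappa8\,2^{q/2}.
\]
The second claim follows because $(x-r)_+^2\le(x^2-r^2)_+\le8e^{(x^2-r^2)/8}$ for $x\ge0$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:growing}}\label{app:growing}

The derivation of \eqref{eq:key} is valid for all $m\ge1$ and all sample sizes. Since $\fR(\bh)\ge d\tau^2/N$, it suffices to bound the MSE by $6\kappa\fR(\bh)+3\kappa(m\wedge d)\sigma_0^2$. Let $S$ attain the minimum in \eqref{eq:rate}. If $m>d$ or $N_S\le2n_0$, the second bound in \eqref{eq:key} does this.

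Otherwise $T=S\setminus\{0\}$ has $N_T\ge N_S/2$. The average $\sum_{k\in T}n_k\tth_k/N_T$ lies in $A$. Its bias has norm at most $h_S$, and its total variance is at most $\kappa d\tau^2/N_T$. Hence $\Ex D^2\le2\kappa\fR(\bh)$, and the first bound in \eqref{eq:key} applies. \qed

\subsection{Proof of Theorem~\ref{thm:unequal}}\label{app:unequal}

Write $M_j=n_0+n_j$ for $j=1,2$ and $L=\log(M_1/M_2)\ge0$. Note that $1\le\ell\le1+L$ and $\ell\sigma_0^2\le1$. Implicit constants depend only on $m$ and $C_\tau$.

\subsubsection{Proof of the lower bound}

The reduction to Gaussian errors and Step 1 of Appendix~\ref{app:lower} are unchanged. Put $\delta=\sigma_0\sqrt\ell\le1$, $\theta_1^\star=0$, and $\theta_k^\star=\delta e_1$ for $2\le k\le m$. Let $f_1,R_1$ be the density and MSE when $\theta_0^\star=0$, and let $f_2,R_2$ be those when $\theta_0^\star=\delta e_1$. The configurations $(0,1,\dots,1)$ and $(1,0,\dots,0)$ show that $M_jR_j\le d\tau^2\fC(\hth_0)$ for $j=1,2$.

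Under $f_2$, the variable $\log(f_1/f_2)$ is normal with mean $-\ell/2$. With probability $1/2$ it is at least its mean, and then $M_1f_1\ge e^{L-\ell/2}M_2f_2\ge e^{-1/2}M_2f_2$. Therefore
\[
2d\tau^2\,\fC(\hth_0)\ \ge\ M_1R_1+M_2R_2\ \ge\ \frac{\delta^2}{2}\int(M_1f_1)\wedge(M_2f_2)\ \ge\ \frac{\delta^2M_2}{4\sqrt e},
\]
so $\fC(\hth_0)\gtrsim M_2\ell/(dn_0)$. \qed

\subsubsection{Proof of the upper bound}

We construct an estimator such that, for every $k\in\{0,\dots,m\}$,
\begin{equation}\label{eq:goal}
\Ex\|\hth_0-\theta_0^\star\|^2\lesssim h_k^2+d\sigma_k^2+
\begin{cases}
e^{-L}\sigma_0^2,&k=1,\\
\ell\sigma_0^2,&k\ne1.
\end{cases}
\end{equation}
Since $n_1\le M_1$, and $n_k\le M_2$ for $k\neq1$, the last term is at most $\ell\sigma_0^2M_2/n_k=\frac{M_2\ell}{dn_0}\cdot d\sigma_k^2$ in both cases. Thus \eqref{eq:goal} and \eqref{eq:single} imply the upper bound.

\paragraph{Case 1: $\ell=n_0/\tau^2$.}
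Output $\tth_1$ if $n_1\ge n_0$, and $\tth_0$ otherwise. The MSE is $\lesssim h_1^2+d(\sigma_0^2\wedge\sigma_1^2)$. This quantity is at most $h_1^2+d\sigma_1^2$ and also at most $2=2\ell\sigma_0^2$, which proves \eqref{eq:goal}.

\paragraph{Case 2: $\ell=1+L$.}
Let $K'$ be the ball with center $\cth$ and radius $r'=\sigma_0\sqrt{4m+8L}$. Let $K$ be the ball with center $\tth_0$ and radius $r=\sigma_0\sqrt{4d+8L}$. Output $\hth_0=\pi_K(\pi_{K'}(\tth_1))$.

Set $U=(\|\eps_0\|-r)_+$ and $U'=(\|Q\eps_0\|-r')_+$. By Lemma~\ref{lem:moments}, both $U$ and $U'$ have second moment at most $\kappa e^{-L}\sigma_0^2$. By \eqref{eq:pyth}, we have $\|\cth-\theta_0^\star\|\le\|\tth_k-\theta_0^\star\|+\|Q\eps_0\|$ for every $k\ge1$. Applying \eqref{eq:ball} to $K$ and $K'$ now bounds $\|\hth_0-\theta_0^\star\|$ by each of
\[
\|\eps_0\|+r,\qquad
2\|\tth_1-\theta_0^\star\|+U'+U,\qquad
\|\tth_k-\theta_0^\star\|+\|Q\eps_0\|+r'+U\quad(k\ge2).
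\]
Taking second moments gives \eqref{eq:goal} for $k=0$, $k=1$, and $k\ge2$, respectively. \qed

\begin{thebibliography}{99}

\bibitem[Armstrong et~al.(2023)]{AKS23}
T.~B. Armstrong, P.~Kline, and L.~Sun.
Adapting to misspecification. arXiv:2305.14265, 2023.

\bibitem[Bickel(1983)]{Bickel83}
P.~J. Bickel.
Minimax estimation of the mean of a normal distribution subject to doing well at a point.
In \emph{Recent Advances in Statistics}, pages 511--528. Academic Press, 1983.

\bibitem[Blanchard et~al.(2024)]{BFM24}
G.~Blanchard, J.-B. Fermanian, and H.~Marienwald.
Estimation of multiple mean vectors in high dimension. arXiv:2403.15038, 2024.

\bibitem[Brown and Low(1996)]{BL96}
L.~D. Brown and M.~G. Low.
A constrained risk inequality with applications to nonparametric functional estimation.
\emph{Annals of Statistics}, 24(6):2524--2535, 1996.

\bibitem[Chakraborty and Maity(2026)]{CM26}
A.~Chakraborty and S.~Maity.
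The statistical cost of adaptation in multi-source transfer learning. arXiv:2605.09471, 2026.

\bibitem[Chen et~al.(2021)]{CZY21}
S.~Chen, B.~Zhang, and T.~Ye.
Minimax rates and adaptivity in combining experimental and observational data. arXiv:2109.10522, 2021.

\bibitem[Cohen et~al.(2024)]{CMW24}
O.~Cohen, R.~Meir, and N.~Weinberger.
Statistical curriculum learning: An elimination algorithm achieving an oracle risk. arXiv:2402.13366, 2024.

\bibitem[Efron and Morris(1971)]{EM71}
B.~Efron and C.~Morris.
Limiting the risk of Bayes and empirical Bayes estimators, Part I: The Bayes case.
\emph{Journal of the American Statistical Association}, 66:807--815, 1971.

\bibitem[Green and Strawderman(1991)]{GS91}
E.~J. Green and W.~E. Strawderman.
A James--Stein type estimator for combining unbiased and possibly biased estimators.
\emph{Journal of the American Statistical Association}, 86:1001--1006, 1991.

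\bibitem[Hanneke and Kpotufe(2022)]{HK22}
S.~Hanneke and S.~Kpotufe.
A no-free-lunch theorem for multitask learning.
\emph{Annals of Statistics}, 50(6):3119--3143, 2022.

\bibitem[Hsu et~al.(2012)]{HKZ12}
D.~Hsu, S.~M. Kakade, and T.~Zhang.
A tail inequality for quadratic forms of subgaussian random vectors.
\emph{Electronic Communications in Probability}, 17(52):1--6, 2012.

\bibitem[Lim and Kolar(2026)]{LK26}
S.~Lim and M.~Kolar.
Joint-sparse transfer learning for high-dimensional multi-output regression. arXiv:2609.30879, 2026.

\bibitem[Nemirovski(2000)]{Nem00}
A.~Nemirovski.
Topics in non-parametric statistics.
In \emph{Lectures on Probability Theory and Statistics (Saint-Flour, 1998)}, Lecture Notes in Mathematics 1738. Springer, 2000.

\bibitem[Singh and Diggavi(2023)]{SD23}
N.~Singh and S.~Diggavi.
Representation transfer learning via multiple pre-trained models for linear regression. arXiv:2305.16440, 2023.

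\bibitem[Tsybakov(2003)]{Tsy03}
A.~B. Tsybakov.
Optimal rates of aggregation.
In \emph{Learning Theory and Kernel Machines}, pages 303--313. Springer, 2003.

\end{thebibliography}

\end{document}
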